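\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Gossip in Transit: Asymptotically Optimal One-Way Gossip for Hypercubes and Product Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one-way gossip, every node of a network must learn the item held by
every other node, and in each round a node may either send to one
neighbor or receive from one neighbor. The complete graph on $2^n$
nodes needs $n/\log_2\varphi+O(1)\approx1.4404n$ rounds, where
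$\varphi$ is the golden ratio. For the $n$-dimensional hypercube, the
best known protocol, due to Krumme (1992), uses about $1.889n$ rounds.
We close this gap by showing that $n/\log_2\varphi+O(n/\log n)$ rounds
suffice on the hypercube. Our protocol uses multi-hop routing to create
complete overlay graphs, and it arranges for the transmissions that move
an item along its route to make new copies of the item as well. The
method applies to the Cartesian powers of every fixed connected graph
$G$, including high-dimensional grids and tori. We prove that the
one-way gossip time of $G^n$ is $\gamma(G)n+O(n/\log n)$, where
$\gamma(G)$ is given by an explicit formula in the distances of $G$.
\end{abstract}

\section{Introduction}

Suppose that each of the $N$ nodes of a network holds one item of data,
and that all nodes need all of the items. This is the \emph{gossip
problem}. Once it is solved, every node can evaluate any function of the
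data, such as the exact average. In many networks a node has a single
half-duplex transceiver, so that in one round it can talk to one
neighbor or listen to one neighbor, but cannot do both. The number of
rounds needed in this \emph{one-way} model has been studied since the
1970s~\cite{ES79}.

For the complete graph the answer is known. The amount of information
in the network can grow as fast as the Fibonacci numbers and no faster,
so the optimum is $\log_\varphi N+O(1)$ rounds, where
$\varphi=(1+\sqrt5)/2$~\cite{ES79,EM89,LW90,KCV92,SW93}. For the
hypercube $Q_n$, with $N=2^n$ nodes, this gives a lower bound of about
$1.44n$. Exchanging data across one dimension after another takes $2n$
rounds. Krumme~\cite{Krumme92} showed that this natural protocol is not
optimal, and reduced the constant to $17/9$. The gap between $1.44$ and
$17/9$ is recorded in the surveys of the
subject~\cite{FL94,HKMP96,HKPRU05}, and to our knowledge neither constant
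has been improved since.

The difficulty is one of redundancy. To grow at the Fibonacci rate, a
protocol must keep introducing nodes that know almost disjoint sets of
items. The complete graph always offers a suitable partner. A node of
the hypercube has only $n$ neighbors with which to fill $1.44n$ rounds,
and short cycles tend to bring it items that it already has.

Dimakis, Sarwate and Wainwright~\cite{DSW08} met a similar redundancy in
randomized averaging on sensor networks. Their \emph{geographic gossip}
algorithm addresses a packet to a distant location and routes it there,
which replaces the physical graph by a complete overlay graph. The
routes cost extra hops, but the overlay spreads information so much
faster that there is a net gain. In this paper we apply the overlay idea
to one-way gossip, a problem that they did not consider. Since we want
the exact leading constant, it is not enough for the gain to exceed the
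routing cost. We therefore design routes on which a single transmission
both advances an item and creates a useful new copy of it. On the
hypercube, this hides the routing cost entirely, to first order. On
other product networks a part of the cost may remain, and we show that
this part is unavoidable.

Section~\ref{SecMain} defines the model, outlines the protocol, and
compares our results with earlier work. Section~\ref{SecRegular}
evaluates our formula for hypercubes and other symmetric networks.
Section~\ref{SecGeneral} proves the matching upper and lower bounds for
all Cartesian powers. Section~\ref{SecNumerical} illustrates the
parameters of the protocol on the hypercube.

\section{Problem formulation and main results}
\label{SecMain}

We start with the model, and then describe the protocol and what it
achieves. Throughout, $\log$ denotes the logarithm to base $2$, and
entropies are in bits.

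\subsection{Problem statement}

\subsubsection{Communication model}
A \emph{round} on a graph is a matching in which each edge is given a
direction. The tail of each arc sends everything it knows to the head.
As is standard for this problem, messages may be of any length. A
\emph{protocol} is a sequence of rounds, fixed in advance. An
\emph{exchange} along a matching consists of two rounds, one in each
direction.

\subsubsection{Gossip time}
A protocol of $R$ rounds \emph{takes $u$ to $v$} if there is a walk
$u=v_0,v_1,\ldots,v_R=v$ such that, for each $i$, either $v_i=v_{i-1}$
or $(v_{i-1},v_i)$ is an arc of round $i$. In that case $v$ ends up
knowing everything that $u$ knew at the start.

\begin{definition}
The one-way gossip time $r(F)$ of a connected graph $F$ is the least
number of rounds in a protocol that takes every node to every node.
\end{definition}

\subsubsection{Graph topologies}
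In the Cartesian product $F\cart F'$, two pairs are adjacent if they
agree in one component and are adjacent in the other. Gossiping in one
factor and then in the other shows that
\begin{align}
\label{EqnSubadd}
r(F\cart F')\le r(F)+r(F').
\end{align}
We fix a connected graph $G$ with vertex set $V$, order $q\ge2$ and
diameter $\Delta$, and study its $n$th Cartesian power $G^n$. Distances
in $G^n$ are sums of distances in the coordinates. When $G$ is an edge,
a complete graph, a cycle or a path, $G^n$ is respectively the
hypercube, a Hamming graph, a torus or a grid. All implied constants
depend only on $G$.

\subsection{Proposed Algorithm}
\label{SecAlgorithm}

We set aside $o(n)$ of the coordinates and use them to emulate a product
of complete graphs. The position of a node in this product is called its
\emph{register}. The register is part of the name of the node, so
``writing to the register'' means passing the data to a node with a
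different name. The remaining coordinates are cut into blocks of length
$b=\Theta(\log^3n)$, and the protocol has one phase for each block.

Some of the register values are arranged in a square array. We maintain
the following property: at each position that an item is supposed to
have reached, every row of the array contains a node that knows the
item. A phase spreads this property from the value $x\in V^b$ of the
current block to all values $y\in V^b$.

{\bf One phase of the protocol:}
\begin{enumerate}
\item[(1)] \emph{Dispatch.} At each $x$, the rows are divided among the
destinations $y$. The data in the rows given to $y$ are moved to nodes
whose register contains the address $(x,y)$.
\item[(2)] \emph{Transit.} The nodes with address $(x,y)$ route these
data from $x$ to $y$. On the way, the number of rows grows and their
length shrinks.
\item[(3)] \emph{Collection.} At each $y$, the short rows arriving from
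the different origins $x$ are placed side by side.
\item[(4)] \emph{Repair.} A few exchanges restore the array to its
original shape.
\end{enumerate}
Steps (1)--(3) realize the complete graph on $V^b$ as an overlay. The
rounds of step (2) make up all but a vanishing fraction of the phase.

\subsection{Overview of main results}

For $z\ge1$, define the matrices
\begin{align*}
D_z=\big(z^{\dist(u,v)}\big)_{u,v\in V},\qquad
M_z=\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\end{align*}
The first describes the task, and the second describes one
transmission. The parameter $z$ puts a weight on each hop. For a matrix
$A$, let $\|A\|_p$ be the maximum of $\|\xi A\|_p$ over row vectors
$\xi$ with $\|\xi\|_p=1$, and set
\begin{align}
\label{EqnGamma}
\gamma(G)=\sup_{1<p<\infty,\ z\ge1}\ \frac{\log\|D_z\|_p}{\log\|M_z\|_p}.
\end{align}
Our main result, Theorem~\ref{ThmMain}, is that
\begin{align*}
\gamma(G)\,n\ \le\ r(G^n)\ \le\ \gamma(G)\,n+O\Big(\frac{n}{\log n}\Big).
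\end{align*}
When $G$ is a single edge, the supremum is attained at $p=2$ and $z=1$,
and we obtain
\begin{align*}
r(Q_n)=\frac{n}{\log\varphi}+O\Big(\frac{n}{\log n}\Big)
=(1.4404\ldots+o(1))\,n.
\end{align*}
Thus the hypercube gossips asymptotically as fast as the complete graph
on the same nodes. The same holds for Hamming graphs over any fixed
alphabet. It fails for the torus of side $8$.

\subsection{Related work and comparisons}

Entringer and Slater~\cite{ES79} studied one-way gossip on the complete
graph. The Fibonacci lower bound was found independently by Even and
Monien~\cite{EM89}, Labahn and Warnke~\cite{LW90}, Krumme, Cybenko and
Venkataraman~\cite{KCV92}, and Sunderam and Winkler~\cite{SW93}. The
paper~\cite{KCV92} also treats rings, grids and tori, with bounds that
are sharp to first order when the dimension is fixed and the sides are
long. We consider the opposite regime. For the hypercube,
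Krumme~\cite{Krumme92} proved that $r(Q_9)\le17$, so that
$r(Q_n)\le17n/9+O(1)$ by~\eqref{EqnSubadd}. Our result replaces $17/9$
by the optimal constant.

Our lower bound is the matrix norm argument of~\cite{EM89}, which is the
case $p=2$, $z=1$, with two parameters added. Refinements of the norm
method that take distances into account were developed by Flammini and
P\'erenn\`es~\cite{FP05}. The main contribution of this paper is the
protocol that meets the bound.

From geographic gossip~\cite{DSW08} we take the idea of building a
complete overlay out of addressed multi-hop routes, and of weighing
their length against the faster spread of information. We do not use its
rejection sampling step. We also use three classical tools: the syndrome
map of the Hamming code, permutation routing in product
graphs~\cite{ACG94}, and the method of types~\cite{CK11}.

\section{Analysis for Regular Networks}
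\label{SecRegular}

Before proving that $\gamma(G)$ is the right constant, we compute it in
some symmetric cases. Let $G$ be vertex-transitive. Then all row and
column sums of $D_z$ equal
\begin{align*}
W(z)=\sum_{v\in V}z^{\dist(u,v)},
\end{align*}
so $D_z/W(z)$ is doubly stochastic and $\|D_z\|_p=W(z)$ for every $p$.
The matrix $M_z^T$ is obtained from $M_z$ by relabeling the two indices,
so it has the same $p$-norm. A spectral radius is at most any operator
norm, and hence $\|M_z\|_2^2\le\|M_zM_z^T\|_p\le\|M_z\|_p^2$. The best
choice in~\eqref{EqnGamma} is therefore $p=2$, which gives
\begin{align}
\label{EqnTransitive}
\gamma(G)=\sup_{z\ge1}\frac{\ln W(z)}{\ln\rho(z)},\qquad
\rho(z)=\|M_z\|_2=\frac{z+\sqrt{z^2+4}}{2}.
\end{align}
At $z=1$ the ratio equals $\log_\varphi q$, the value that corresponds
to the complete graph.

\subsection{Analysis of hypercubes and Hamming graphs}

\begin{proposition}
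\label{PropComplete}
For every $q\ge2$, we have $\gamma(K_q)=\log_\varphi q$.
\end{proposition}
\begin{IEEEproof}
Here $W(z)=1+(q-1)z$. Put $\gamma_0=\log_\varphi q$. The functions
$\gamma_0\ln\rho$ and $\ln W$ agree at $z=1$, so it suffices to compare
their derivatives, that is, to show that
\begin{align*}
\frac{\gamma_0}{\sqrt{z^2+4}}\ \ge\ \frac{q-1}{1+(q-1)z}
\qquad\text{for } z\ge1.
\end{align*}
For $q=2$ this holds because $\gamma_0^2>2$ and $2(1+z)^2\ge z^2+4$. For
$q\ge3$ we have $\gamma_0>2.28>\sqrt5$, so the left side is at least
$1/z$, while the right side is at most $1/z$.
\end{IEEEproof}

\subsection{Analysis of tori}

If typical routes are long, their cost cannot be hidden completely.

\begin{proposition}
\label{PropTorus}
Let $G$ be vertex-transitive, with mean distance
$\bar d=q^{-1}\sum_v\dist(u,v)$. If $\sqrt5\,\bar d>\log_\varphi q$,
then $\gamma(G)>\log_\varphi q$. This is the case for the cycle $C_8$.
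\end{proposition}
\begin{IEEEproof}
At $z=1$, the derivatives of $\ln W$ and $\ln\rho$ are $\bar d$ and
$1/\sqrt5$. Under the hypothesis, the ratio in~\eqref{EqnTransitive}
therefore has a positive derivative at $z=1$. For $C_8$ we have
$\bar d=2$, and $2\sqrt5>4.47$ while $\log_\varphi8<4.33$.
\end{IEEEproof}

Since $C_8$ has diameter $4<\log_\varphi 8$, the constant for this torus
exceeds both the diameter bound and the complete graph bound.

\section{Analysis for General Product Networks}
\label{SecGeneral}

We now let $G$ be any connected graph and write $\gamma=\gamma(G)$. The
proof has four parts.
\begin{enumerate}
\item We prove the lower bound, and convert the definition of $\gamma$
into a budget of rounds for each overlay edge.
\item We show that a few coordinates can emulate a product of complete
graphs, in which data can be rearranged quickly.
\item We construct routes that copy while they carry, and that stay
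within the budget.
\item We assemble the routes into a gossip protocol.
\end{enumerate}

\subsection{Lower bound and round budget}

\begin{lemma}[Lower bound]
\label{LemLower}
For every $n\ge1$, we have $r(G^n)\ge\gamma n$. In particular, $\gamma$
is finite.
\end{lemma}
\begin{IEEEproof}
Take a gossip protocol with $R$ rounds, and let $A_i$ be the adjacency
matrix of the arcs of round $i$. Up to the order of the nodes, $I+zA_i$
is block diagonal with blocks $M_z$ and $(1)$. Hence
$\|I+zA_i\|_p\le\|M_z\|_p$. The $(u,v)$ entry of
$(I+zA_1)\cdots(I+zA_R)$ is a sum over the walks that take $u$ to $v$,
in which a walk with $j$ hops contributes $z^j$. There is at least one
such walk, and it has at least $\dist(u,v)$ hops. As $z\ge1$, the
product is entrywise at least $D_z^{\otimes n}$. The norm is monotone on
nonnegative matrices, so
\begin{align*}
\|M_z\|_p^R\ \ge\ \|D_z^{\otimes n}\|_p\ \ge\ \|D_z\|_p^n,
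\end{align*}
where the last step follows by testing on product vectors. Take
logarithms and optimize over $p$ and $z$.
\end{IEEEproof}

For $\sigma,\tau\ge0$, let
\begin{align*}
f(\sigma,\tau)=(\sigma+\tau)\log(\sigma+\tau)-\sigma\log\sigma-\tau\log\tau.
\end{align*}
This function is continuous, concave, homogeneous of degree one, and
nondecreasing in each variable. For integers $\sigma,\tau\ge0$ we have
the standard estimate~\cite{CK11}
\begin{align}
\label{EqnBinomial}
\binom{\sigma+\tau}{\tau}\ \ge\ \frac{2^{f(\sigma,\tau)}}{\sigma+\tau+1}.
\end{align}

\begin{lemma}[Round budget]
\label{LemBudget}
For every pair $(X,Y)$ of $V$-valued random variables, there are
$\alpha,\beta,\eta\ge0$ with $\alpha+\beta+\eta=\gamma$ such that
\begin{align*}
H(Y|X)\le f(\alpha,\eta),\qquad H(X|Y)\le f(\beta,\eta),\qquad
\Exs\dist(X,Y)\le\eta.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $A$ be a nonzero nonnegative matrix, and let $\theta=1/p\in(0,1)$.
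By H\"older duality, $\|A\|_p$ is the maximum of
$\sum_{u,v}\mu_u^\theta A_{uv}\nu_v^{1-\theta}$ over probability vectors
$\mu$ and $\nu$. By Gibbs' inequality, the logarithm of this sum is the
maximum of
\begin{align*}
H(X',Y')+\Exs\log A_{X'Y'}+\theta\,\Exs\log\mu_{X'}
+(1-\theta)\,\Exs\log\nu_{Y'}
\end{align*}
over random pairs $(X',Y')$ supported on the positive entries of $A$.
For a given pair, the best $\mu$ and $\nu$ are its marginals. Therefore
\begin{align}
\label{EqnVariational}
\log\|A\|_p=\max_{(X',Y')}\Big\{\theta H(Y'|X')+(1-\theta)H(X'|Y')
+\Exs\log A_{X'Y'}\Big\}.
\end{align}
Index $M_z$ by $\{0,1\}$. If $(X',Y')$ takes the values $00$, $11$ and
$01$ with probabilities $\alpha$, $\beta$ and $\eta$, then the
expression in braces is
$\theta f(\alpha,\eta)+(1-\theta)f(\beta,\eta)+\eta\log z$.

Let $\mathcal{B}\subset\mathbb{R}^3$ consist of the points that are
coordinatewise at most $(f(\alpha,\eta),f(\beta,\eta),\eta)$ for some
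$\alpha,\beta,\eta\ge0$ with sum $\gamma$. This set is closed and
convex. We must show that it contains
$\zeta=(H(Y|X),H(X|Y),\Exs\dist(X,Y))$. For
$w=(\theta,1-\theta,\log z)$, the homogeneity of $f$ and
equations~\eqref{EqnGamma} and~\eqref{EqnVariational} give
\begin{align*}
\max_{\zeta'\in\mathcal{B}}\langle w,\zeta'\rangle
=\gamma\log\|M_z\|_p\ \ge\ \log\|D_z\|_p\ \ge\ \langle w,\zeta\rangle.
\end{align*}
Positive multiples of these vectors $w$ are dense in the nonnegative
orthant, and the two outer expressions are continuous there. So the
inequality between them holds for all $w\ge0$. Since $\mathcal{B}$ is
closed downward, a point outside it would be strictly separated from it
by some $w\ge0$. Hence $\zeta\in\mathcal{B}$.
\end{IEEEproof}

In the protocol, $\eta$ will count the rounds per coordinate in which a
copy of an item makes a hop. The numbers $\alpha$ and $\beta$ will count
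the rounds in which it stays at a sender and at a receiver,
respectively.

\subsection{Emulating complete graphs}

Let $g$ and $k$ be positive integers, and let $K$ be the complete graph
on the alphabet $\mathbb{F}_2^g$. The register will be a vertex of
$K^k$, that is, a word of $k$ letters of $g$ bits each.

\begin{lemma}[Emulation]
\label{LemEmulate}
If $s\ge k(2^g-1)$, then $r(G^{m+s})\le r(G^m\cart K^k)+2s\,r(G)$.
\end{lemma}
\begin{IEEEproof}
Index the coordinates of $Q_{2^g-1}$ by the nonzero elements of
$\mathbb{F}_2^g$. Map each vertex to its syndrome, the sum of the
indices at which it has a one. This map sends the neighbors of a vertex
bijectively onto the neighbors of its image in $K$. Since $G$ has an
edge, $G^s$ contains a copy $Q$ of $(Q_{2^g-1})^k$. Taking syndromes in
each factor gives a map $\psi:G^m\cart Q\to G^m\cart K^k$. It preserves
the first component and is again bijective on neighborhoods.

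Lift each round on $G^m\cart K^k$ by using all the arcs that $\psi$ maps
to its arcs. A node above a sender has exactly one neighbor above the
corresponding receiver, and conversely. So the lift is a round.
Moreover, every walk of the protocol lifts from any node above its
starting point.

Now gossip within every copy of $G^s$, run the lift of an optimal gossip
protocol for $G^m\cart K^k$, and gossip within every copy of $G^s$ once
more. Consider an item that starts in $\{u\}\times V^s$. The first part
brings it to a node of $\{u\}\times Q$. The second brings it to some
node of $\{v\}\times Q$, for every $v\in V^m$. The third brings it to
all nodes. By~\eqref{EqnSubadd}, the first and third parts take at most
$s\,r(G)$ rounds each.
\end{IEEEproof}

\begin{lemma}[Rearrangement]
\label{LemRearrange}
For every injection $\pi$ from a set of vertices of $K^k$ into $K^k$,
there is a protocol of $8k$ rounds that takes each $u$ in this set to
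$\pi(u)$.
\end{lemma}
\begin{IEEEproof}
The routing number $\rt(F)$ is the least $j$ such that every permutation
of the vertices of $F$ is a product of $j$ steps, each of which swaps
the ends of the edges of a matching. Alon, Chung and Graham~\cite{ACG94}
show that complete graphs have routing number at most $2$, and that
$\rt(F\cart F')\le2\rt(F)+\rt(F')$. By induction, $\rt(K^k)\le4k$.
Extend $\pi$ to a permutation, and replace each step by an exchange.
\end{IEEEproof}

Thus $gk$ bits of a name can be rearranged in $O(k)$ rounds. The factor
$g$ saved here is what makes all of our bookkeeping negligible.

\subsection{Routing while copying}

The basic route runs from one corner to the opposite corner of the grid
$\Pi=\{0,\ldots,d\}^g$. It is controlled by $t$ letters of the register,
which we call the \emph{tape}. We view the tape as a binary matrix
$\omega$ with $t$ rows and $g$ columns, whose row $\omega_i$ is the
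$i$th letter.

\begin{lemma}[Routing on a grid]
\label{LemGrid}
There is a protocol of $t(g+4)$ rounds on $\Pi\cart K^t$ with the
following property. Suppose that the tape $\omega'$ is obtained from
$\omega$ by changing exactly $d$ zeros to ones in each column. Then the
protocol takes $((0,\ldots,0),\omega)$ to $((d,\ldots,d),\omega')$.
\end{lemma}
\begin{IEEEproof}
The protocol has $t$ epochs. Epoch $i$ has three parts.
\begin{enumerate}
\item[(a)] Each node $(w,\omega)$ exchanges with the node obtained by
adding $w\bmod2$ to the letter $\omega_i$. It is idle if $w\bmod2$ is
the zero vector.
\item[(b)] There is one round for each $j=1,\ldots,g$. In it, every node
$(w,\omega)$ with $w_j+\omega_{ij}$ even and $w_j<d$ sends to
$(w+e_j,\omega)$, where $e_j$ is the $j$th unit vector.
\item[(c)] Part (a) is repeated.
\end{enumerate}
The map in (a) is an involution that changes at most one letter, so it
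defines a matching. In (b), the sum $w_j+\omega_{ij}$ is even for
senders and odd for receivers, and different senders have different
receivers. So these are valid rounds, and an epoch has $g+4$ of them.

Consider an item that begins epoch $i$ at the grid point $w$, with $i$th
letter $\sigma$. Part (a) takes it to the letter $\sigma+w$, reduced
modulo $2$. In round $j$ of part (b), its node is therefore a sender if
$\sigma_j=0$ and $w_j<d$, whatever happened in the other directions. We
may follow either the copy that is sent or the copy that stays. So the
item reaches $w+\varepsilon$ for every $\varepsilon\in\{0,1\}^g$ that is
supported on the zeros of $\sigma$ and satisfies $w+\varepsilon\in\Pi$.
Part (c) then takes it to the letter
\begin{align*}
(\sigma+w)+(w+\varepsilon)=\sigma+\varepsilon\pmod 2.
\end{align*}
The other letters do not change. Choose
$\varepsilon=\omega_i'-\omega_i$ in epoch $i$. These vectors sum to
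$(d,\ldots,d)$, so the walk stays in $\Pi$ and ends at the required
node.
\end{IEEEproof}

We now fix the parameters. Let $g$ be sufficiently large in terms of
$G$, and put
\begin{align*}
b&=g^3, & \tmax&=\lceil\gamma b/g\rceil+\Delta+3, & T&=g\,\tmax,\\
\lambda&=q^2\log(b+1), &
\kappa&=\big\lceil\lambda+g\log(\tmax+1)+\log(32T)\big\rceil, &
h&=T+\lceil b\log q\rceil+\kappa.
\end{align*}
Then $\tmax=O(g^2)$, $\kappa=O(g\log g)$ and $h=O(g^3)$. In particular
we may assume that $\tmax<2^g$.

The \emph{joint type} of $x,y\in V^b$ is the law of the pair
$(X,Y)=(x_i,y_i)$ for a uniformly random index $i$. Define
\begin{align*}
a(x,y)=\lceil bH(Y|X)+\lambda\rceil,\qquad
c(x,y)=\lceil bH(X|Y)+\lambda\rceil.
\end{align*}
Both numbers are at most $h$. There are at most $2^\lambda$ joint types.
For a given $x$ and a given joint type there are at most $2^{bH(Y|X)}$
words $y$, because the memoryless channel from $X$ to $Y$ turns $x$ into
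each of them with probability $2^{-bH(Y|X)}$. The same holds with $x$
and $y$ interchanged. Hence
\begin{align}
\label{EqnKraft}
\sum_{y}2^{-a(x,y)}\le1\quad\text{for all }x,\qquad
\sum_{x}2^{-c(x,y)}\le1\quad\text{for all }y.
\end{align}
The overlay edge $(x,y)$ will receive the share $2^{-a(x,y)}$ of the
rows at $x$, and the share $2^{-c(x,y)}$ of the columns at $y$. The next
lemma shows that its route makes up for both shares, apart from a factor
$2^\kappa$. It uses $g$ further letters, which we call the
\emph{counters}.

\begin{lemma}[An overlay edge]
\label{LemEdge}
For all $x,y\in V^b$, there exist a nonempty set $\cL$ of at most $2^T$
tapes, disjoint sets of tapes $\cR_1,\ldots,\cR_J$, a value $\chi$ of
the counters, and a protocol of $\tmax(g+4)$ rounds on
$G^b\cart K^g\cart K^{\tmax}$, such that:
\begin{enumerate}
\item[(a)] For every $\omega\in\cL$ and every $j\le J$, the protocol
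takes $(x,0,\omega)$ to $(y,\chi,\omega')$ for some $\omega'\in\cR_j$.
\item[(b)] $J\ge2^{a(x,y)-\kappa}$, and
$|\cR_j|\le2^{\kappa-c(x,y)-1}|\cL|$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{LemBudget} to the joint type of $x$ and $y$, and set
\begin{align*}
t_0=\lceil b\alpha/g\rceil,\qquad t_1=\lceil b\beta/g\rceil,\qquad
d=\lceil b\eta/g\rceil+\Delta,\qquad t=t_0+t_1+d.
\end{align*}
Then $t\le\tmax$. We use only the first $t$ letters of the tape, keep
the others at zero, and add idle rounds as needed.

\emph{Laying out the grid.} We have
$\sum_i\dist(x_i,y_i)\le b\eta$, and each term is at most $\Delta$. So
the $b$ coordinates can be split into sets $I_1,\ldots,I_g$, possibly
empty, each with total distance at most $d$. To do this, fill the sets
in turn, and move on when the total reaches $\lceil b\eta/g\rceil$. Any
coordinates left after the last set have distance zero and can be put
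anywhere.

Define a path in $G^{I_j}\cart K$, where $K$ is the $j$th counter, as
follows. It starts at $(x_{I_j},0)$ and follows a shortest route to
$(y_{I_j},0)$. It then passes through distinct nonzero counter values
until its length is exactly $d$. This is possible since $d<2^g$. The $g$
paths use disjoint sets of coordinates. Their product is therefore a
copy of $\Pi$ in $G^b\cart K^g$, with first corner $(x,0)$ and opposite
corner of the form $(y,\chi)$. We run the protocol of
Lemma~\ref{LemGrid} on this copy.

\emph{Counting the copies.} Let $\cL$ be the set of tapes with $t_1$
ones in each column, and let $\cR$ be the set of tapes with $t_1+d$ ones
in each column. Both have at most $2^T$ elements. Join $\omega\in\cL$ to
$\omega'\in\cR$ if $\omega\le\omega'$ entrywise. By
Lemma~\ref{LemGrid}, the protocol takes $(x,0,\omega)$ to
$(y,\chi,\omega')$ whenever the two tapes are joined. The degrees in
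$\cL$ and in $\cR$ are, respectively,
\begin{align*}
\Phi=\binom{t_0+d}{d}^g,\qquad\Psi=\binom{t_1+d}{d}^g,
\end{align*}
and $|\cL|\Phi=|\cR|\Psi$. By the properties of $f$, we have
$g f(t_0,d)\ge b f(\alpha,\eta)\ge bH(Y|X)$, and likewise
$g f(t_1,d)\ge bH(X|Y)$. Inequality~\eqref{EqnBinomial} and the
definition of $\kappa$ now give
\begin{align}
\label{EqnDegrees}
\Phi\ge\frac{2^{a(x,y)-\lambda-1}}{(\tmax+1)^g}\ge16T\,2^{a(x,y)-\kappa},
\qquad
\Psi\ge16T\,2^{c(x,y)-\kappa}.
\end{align}

\emph{Grouping the copies.} Let $J=\max\{1,\lfloor\Phi/(4T)\rfloor\}$,
so that $J\ge\Phi/(8T)$. We claim that $\cR$ contains $J$ disjoint sets,
each of size at most $|\cR|/J$, and each containing a neighbor of every
$\omega\in\cL$. If $\Phi<4T$, take $\cR_1=\cR$. Otherwise, color the
elements of $\cR$ independently and uniformly with $2J\le2^T$ colors. A
given $\omega$ has no neighbor of a given color with probability at most
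$\exp(-\Phi/(2J))\le\exp(-2T)$. Since $2^{2T}\exp(-2T)<1$, there is a
coloring in which every $\omega$ has neighbors of all colors. Its $J$
smallest color classes prove the claim, and hence (a).

Finally, $J\ge\Phi/(8T)$ and
$|\cR_j|\le8T|\cR|/\Phi=8T|\cL|/\Psi$. Together
with~\eqref{EqnDegrees}, these bounds give (b).
\end{IEEEproof}

\subsection{Gossip on the overlay}

The register has four fields. Besides the $\tmax$ letters of the tape
and the $g$ counters, it has an \emph{address} field that can hold any
pair $(x,y)\in V^b\times V^b$, and a \emph{storage} field of $2h$ bits.
Each field occupies a whole number of letters, with unused bits equal to
zero. The total number of letters is
\begin{align*}
k=\tmax+g+\lceil(2b\log q)/g\rceil+\lceil2h/g\rceil=O(g^2).
\end{align*}
The \emph{array} consists of the $2^{2h}$ register values that are zero
outside the storage field. The first $h$ storage bits give the row, and
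the last $h$ give the column. We say that an item \emph{covers} a
position $x$ if every row contains a register value $u$ such that the
node $(x,u)$ knows the item.

\begin{lemma}[One phase]
\label{LemPhase}
There is a protocol of $\gamma b+O(g^2)$ rounds on $G^b\cart K^k$ such
that any item that initially covers some $x\in V^b$ finally covers every
$y\in V^b$.
\end{lemma}
\begin{IEEEproof}
We specify the four steps of Section~\ref{SecAlgorithm}. For each pair
$(x,y)$, take the objects given by Lemma~\ref{LemEdge}, and write
$a=a(x,y)$, $c=c(x,y)$ and $\ell=\lfloor\log|\cL|\rfloor$. Note that
$\ell\le T\le h$.

\emph{(1) Dispatch.} Fix $x$. By~\eqref{EqnKraft}, we can give each $y$
its own set of $2^{h-a}$ rows. Number the rows given to $y$ by
$i\in\{0,1\}^{h-a}$. Label the $2^h$ entries of each such row by pairs
$(i',\omega)$, where $i'\in\{0,1\}^{h-\ell}$ and $\omega$ ranges over
$2^\ell$ elements of $\cL$. Send the entry $(i',\omega)$ of row $i$ to
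the register value with
\begin{align*}
\text{address }(x,y),\qquad\text{storage }(i,i'),\qquad
\text{counters }0,\qquad\text{tape }\omega,
\end{align*}
padding the storage with zeros. For fixed $x$ this map is injective. By
Lemma~\ref{LemRearrange}, it can be carried out in $8k$ rounds, at all
$x$ simultaneously.

\emph{(2) Transit.} The nodes with a given address and a given storage
value form a copy of $G^b\cart K^g\cart K^{\tmax}$, and these copies are
disjoint. In each copy with address $(x,y)$, run the protocol of
Lemma~\ref{LemEdge} for $(x,y)$.

For $i\in\{0,1\}^{h-a}$ and $j\le J$, let $S_{xy}(i,j)$ be the set of
register values with address $(x,y)$, storage $(i,i')$ for some $i'$,
counters $\chi$, and tape in $\cR_j$. These sets are pairwise disjoint.
By Lemma~\ref{LemEdge}(b), there are $2^{h-a}J\ge2^{h-\kappa}$ of them
for each pair $(x,y)$, and
\begin{align}
\label{EqnShortRows}
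|S_{xy}(i,j)|\le2^{h-\ell}\cdot2^{\kappa-c-1}\cdot2^{\ell+1}
=2^{h+\kappa-c}.
\end{align}
Suppose that an item initially covers $x$. For every $y$ and $i$, it is
known at some entry $(i',\omega)$ of the $i$th row given to $y$. By
Lemma~\ref{LemEdge}(a), it is now known at position $y$ at some element
of $S_{xy}(i,j)$, for all $i$ and $j$.

\emph{(3) Collection.} Fix $y$. For each $x$, choose $2^{h-\kappa}$ of
the sets $S_{xy}(i,j)$, and rename them $S_{xy}(u)$ with
$u\in\{0,1\}^{h-\kappa}$. By~\eqref{EqnKraft}, there are disjoint sets
$B_x\subseteq\{0,1\}^{h+\kappa}$ with $|B_x|=2^{h+\kappa-c(x,y)}$.
By~\eqref{EqnShortRows}, we can map $S_{xy}(u)$ injectively to the
entries of the array whose storage lies in $\{u\}\times B_x$. As $x$ and
$u$ vary, these maps have disjoint domains and disjoint images, so
together they form one injection. We carry it out in $8k$ rounds, at all
$y$ simultaneously. Our item is now known at every position $y$ at some
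array entry with prefix $u$, for every $u\in\{0,1\}^{h-\kappa}$.

\emph{(4) Repair.} Exchange across each of the storage bits
$h-\kappa+1,\ldots,h$ in turn. Afterwards the item is known at some
array entry with any prescribed first $h$ bits. That is, it covers every
$y$.

None of the four steps depends on the item. Their total length is
\begin{align*}
8k+\tmax(g+4)+8k+2\kappa=\gamma b+O(g^2),
\end{align*}
as claimed.
\end{IEEEproof}

We can now combine the phases and return to the physical network.

\begin{theorem}
\label{ThmMain}
For every connected graph $G$ with at least two vertices, and all
$n\ge2$,
\begin{align*}
\gamma(G)\,n\ \le\ r(G^n)\ \le\ \gamma(G)\,n+O\Big(\frac{n}{\log n}\Big).
\end{align*}
\end{theorem}
\begin{IEEEproof}
The lower bound is Lemma~\ref{LemLower}. For the upper bound we may
assume that $n$ is large. Take $g=\lfloor\frac12\log n\rfloor$, let $m$
be the largest multiple of $b$ that is at most $n-k(2^g-1)$, and let
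$s=n-m$. Then $s=O(\sqrt n\log^2n)$.

We gossip on $G^m\cart K^k$ as follows. First gossip within every copy
of $K^k$, by exchanging across each of its $gk$ bits. An item that
started at position $u\in V^m$ now covers $u$. Next, split the $m$
coordinates into $m/b$ blocks. Apply Lemma~\ref{LemPhase} to each block
in turn, in parallel for all values of the other blocks. By induction,
after $j$ phases the item covers every position that agrees with $u$
outside the first $j$ blocks. After the last phase it is known somewhere
in every copy of $K^k$. Gossiping within these copies once more delivers
it to all nodes. Thus
\begin{align*}
r(G^m\cart K^k)\le4gk+\frac mb\big(\gamma b+O(g^2)\big)
\le\gamma n+O(n/g).
\end{align*}
Lemma~\ref{LemEmulate} transfers this protocol to $G^n$ at an additional
cost of $O(s)$ rounds.
\end{IEEEproof}

\begin{corollary}
For every fixed $q\ge2$, the Hamming graph satisfies
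$r(K_q^n)=n\log_\varphi q+O(n/\log n)$. In particular,
\begin{align*}
r(Q_n)=\frac{n}{\log\varphi}+O\Big(\frac{n}{\log n}\Big).
\end{align*}
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{ThmMain} with Proposition~\ref{PropComplete}.
\end{IEEEproof}

{\bf Remark:} The case $p=2$, $z=1$ of the argument in
Lemma~\ref{LemLower} does not depend on the graph. So the formula for
$r(Q_n)$ also holds for every graph that has $Q_n$ as a spanning
subgraph, such as the folded hypercube.

\section{Numerical Illustration}
\label{SecNumerical}

On the hypercube, the budget of Lemma~\ref{LemBudget} can be written
down explicitly, which shows where the saving comes from. Suppose that
$x$ and $y$ differ in a fraction $\delta$ of their coordinates. Both
conditional entropies are then at most the binary entropy
$H_2(\delta)=f(1-\delta,\delta)$.

For $\delta\ge1/\varphi$, the three inequalities of the lemma hold with
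$\alpha=\beta=1-\delta$ and $\eta=\delta$. The route then needs
$2-\delta$ rounds per coordinate. For $\delta\le1/\varphi$, multiply the
parameters used at $1/\varphi$ by $H_2(\delta)/H_2(1/\varphi)$. This
leaves $\eta\ge\delta$, because $H_2(\delta)/\delta$ is decreasing.
Since $H_2(1/\varphi)=(2-1/\varphi)\log\varphi$, the route needs
$H_2(\delta)/\log\varphi$ rounds per coordinate.

Table~\ref{TabBudget} compares these values with
$H_2(\delta)/\log\varphi+\delta$, the cost of first copying at the
Fibonacci rate and then routing. The length of a phase is set by the
worst $\delta$. When the two costs are paid separately, the maximum is
exactly $2$, no better than exchanging across one dimension after
another. When the copying is done in transit, the maximum is
$1/\log\varphi$.

\begin{table}[htb]
\caption{Rounds per coordinate for an overlay edge of the hypercube, to
first order, computed from the formulas in the text.}
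\label{TabBudget}
\centering
\begin{tabular}{l|cccccc}
Relative distance $\delta$ & $0.1$ & $0.25$ & $0.5$ & $1/\varphi$ & $0.75$ & $1$\\
\hline
Copying, then routing & $0.776$ & $1.419$ & $1.940$ & $\mathbf{2.000}$ & $1.919$ & $1.000$\\
Copying in transit & $0.676$ & $1.169$ & $\mathbf{1.440}$ & $1.382$ & $1.250$ & $1.000$
\end{tabular}
\end{table}

\section{Conclusions}

We have determined the leading term of the one-way gossip time for the
Cartesian powers of every connected graph. In particular, the hypercube
matches the complete graph, although its degree is only logarithmic in
the number of nodes. As in geographic gossip, the protocol communicates
over a complete overlay built from multi-hop routes. The exact constant
comes from using the rounds of each route for copying as well as for
travel.

The result is asymptotic. The lower-order terms of our construction are
large, and we do not claim an improvement on Krumme's protocol in small
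dimensions. We also do not know the true order of
$r(Q_n)-n/\log\varphi$, which our bounds place between $0$ and
$O(n/\log n)$. The error term arises because we spend a constant number
of rounds on bookkeeping for every $\Theta(\log n)$ rounds of transit.
Reducing it would seem to require bookkeeping rounds that also make
useful copies.

\end{document}
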